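\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\Bo}{\mathring{B}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Dev}{\mathcal{D}_{\eps}}
\newcommand{\Zone}{\mathcal{Z}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Sym}{\mathsf{H}}

\begin{document}
\title[Loss of magnetic dominance]{Generic small-data loss of magnetic
dominance for force-free magnetospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

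\begin{abstract}
We study force-free electrodynamics outside a star, near a static magnetic field
that is current-free at large distances and decays like $r^{-m}$, $m\geq 3$. The
dipole is the case $m=3$. We prove that for an open dense set of profiles, with no
symmetry assumptions, a perturbation of size $\eps$ breaks down by time
$O(\eps^{-1/(m-1)})$. In every direction in which the background is not
asymptotically radial, we locate the boundary of the maximal development to leading
order in terms of a linear radiation field. The boundary contains smooth spacelike
pieces on which the field stays smooth but $|E|=|B|$, so that hyperbolicity is lost
and the Lorentz factor of the plasma drift is infinite. The proof has three
ingredients: an identity expressing the current through the fast-decaying components
of the field, a degenerate energy whose degeneration produces a coercive spacetime
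integral, and an outgoing correction that restores the constraint $E\cdot B=0$ after
commutation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many equations of physics are hyperbolic only on part of their state space, and one
must then ask whether the evolution stays in that part. For force-free electrodynamics
(FFE), the standard model for the magnetospheres of neutron stars and black holes, the
relevant condition is \emph{magnetic dominance}, $|B|>|E|$. Our main result is that
this condition fails in finite time for generic, arbitrarily small perturbations of
the dipole field, and of a large class of other equilibria.

The mechanism was predicted in the theory of magnetar bursts \cite{Be,CYLM}. An
outgoing wave decays like $\eps/r$ and a dipole like $r^{-3}$, so the two become
comparable at $r\sim\eps^{-1/2}$, where their sum can have $|E|=|B|$. This computation
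is exact for axisymmetric waves with azimuthal electric field, because these carry no
current and solve the vacuum Maxwell equations. A general perturbation also contains
current-carrying Alfv\'en waves, and at the predicted radius it is as large as the
background. Whether interactions with other modes alter or suppress the mechanism is a
question raised in \cite[Sect.~2.3]{Gr} and so far studied mainly by simulation. We
answer it for FFE and small pulses of arbitrary fixed shape: the mechanism persists,
and the linear prediction is correct to leading order.

\subsection{Paper outline}
\begin{itemize}
\item In Sect.~\ref{S:setup}, we derive the evolution equations in the wave zone.
\item In Sect.~\ref{S:boot}, we define the maximal development and state bootstrap assumptions.
\item In Sect.~\ref{S:energy}, we derive energy identities.
\item In Sect.~\ref{S:apriori}, we prove a priori estimates that are uniform as $|B|-|E|\downarrow0$.
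\item In Sect.~\ref{S:lwp}, we give the local theory and construct the radiation field.
\item In Sect.~\ref{S:main}, we state and prove the main theorem.
\end{itemize}

\subsection{The equations and the equilibria under study}\label{SS:eq}
We write $x=r\omega\in\mathbb{R}^3$ with $|\omega|=1$, and $u:=t-r$. The equations of
FFE for $U=(E,B)$ are
\begin{equation}\label{E:FFE}
\partial_tB+\nabla\times E=0,\qquad \nabla\cdot B=0,\qquad
\rho E+j\times B=0,\qquad E\cdot B=0,
\end{equation}
where $\rho:=\nabla\cdot E$ and $j:=\nabla\times B-\partial_tE$. The star is the ball
$\{r\leq1\}$.

We fix an equilibrium $(0,\Bo)$, where $\Bo$ is smooth and nowhere zero on
$\{r\geq1\}$, with $\nabla\cdot\Bo=0$ and $(\nabla\times\Bo)\times\Bo=0$. We assume
that $\Bo$ is curl-free for large $r$, tends to $0$ at infinity, and has zero flux
through spheres about the star. For large $r$, $\Bo$ is then the gradient of a harmonic
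function whose multipole expansion starts with $r^{-\ell-1}Y(\omega)$, where $Y\neq0$
is a spherical harmonic of degree $\ell\geq1$. We set
\[
m:=\ell+2,\qquad \beta:=r^m\Bo,\qquad
s(\omega):=\lim_{r\to\infty}|\omega\times\beta|=|\nabla_\omega Y|,\qquad
\mathbb{S}:=\{\omega: s(\omega)>0\}.
\]
For large $r$, $\beta$ is a smooth function of $(1/r,\omega)$ up to $1/r=0$. The set
$\mathbb{S}$ is open and dense in the sphere. For the dipole,
$\beta=3\cos\theta\,\omega-\hat z$, $m=3$ and $s=\sin\theta$.

A \emph{profile} is a pair $\mathsf{p}=(\mathsf{v},\mathsf{b})$ of smooth vectorfields
on $\{r\geq1\}$ with $\nabla\cdot\mathsf{b}=0$, vanishing for $r\geq M$ for some
$M\geq2$. For small $\eps>0$ we take the data
\begin{equation}\label{E:data}
B|_{t=0}=\Bo+\eps\mathsf{b},\qquad E|_{t=0}=-\eps\,\mathsf{v}\times(\Bo+\eps\mathsf{b}).
\end{equation}
Every small compactly supported perturbation that satisfies the constraints has this
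form. We work in $\mathcal{X}:=\{t\geq0,\ u<-1\}$, which is causally disconnected from
the star. Our results therefore hold for any boundary conditions on $\{r=1\}$.

Let $\dot f=(\dot e,\dot b)$ be the solution in $\mathcal{X}$ of \eqref{E:FFE}
linearized at $(0,\Bo)$, with data $(-\mathsf{v}\times\Bo,\mathsf{b})$. We show in
Lemma~\ref{L:rad} that the \emph{radiation field}
\begin{equation}\label{E:rad}
\Rad(u,\omega):=-2\lim_{r\to\infty}\frac{r\,\beta\cdot\dot b}{|\beta|^2}(u+r,r\omega),
\qquad u<-1,\ \omega\in\mathbb{S},
\end{equation}
exists and is smooth.

\subsection{Rough summary of the results and discussion of the proof}

\subsubsection{Rough summary of the results}
The precise statement is Theorem~\ref{T:main}.

\begin{theorem}[\textbf{Generic loss of magnetic dominance} (rough version)]
For an open dense set of profiles, $\sup\Rad>0$. For each of these, the lifespan of
smooth magnetically dominated solutions with data \eqref{E:data} is at most
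\[
(1+o(1))\,(\eps\sup\Rad)^{-1/(m-1)}\qquad\text{as }\eps\downarrow0.
\]
In the directions $\omega\in\mathbb{S}$, the maximal development is asymptotically the
region
\[
\eps r^{m-1}\max_{u'\leq u}\Rad(u',\omega)<1.
\]
Its boundary contains smooth spacelike hypersurfaces, up to which $(E,B)$ is smooth and
on which $|B|^2-|E|^2$ vanishes transversally.
\end{theorem}

\begin{remark}[\textbf{Scope}]
We prove nothing in the directions outside $\mathbb{S}$ (the two poles, for the dipole)
or in the region influenced by the star. The solution might break down earlier there,
so the lifespan estimate is only an upper bound. It is sharp along each direction in
$\mathbb{S}$. We also do not treat the shock that is expected to form afterwards when
plasma inertia is included.
\end{remark}

\subsubsection{The main ideas behind the proof}
The quantity to follow is
\begin{equation}\label{E:mu}
\mu:=\frac{|B|^2-|E|^2}{|\Bo|^2},\qquad\text{which we show is close to}\qquad
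\mu_*:=1-\eps r^{m-1}\Rad(u,\omega).
\end{equation}
There are three obstacles. First, the nonlinearity is not small where $\mu$ differs
appreciably from $1$. However, where $\Bo$ is not radial, the two algebraic conditions
in \eqref{E:FFE} determine the whole current, and the outgoing derivative of the
largest field component, in terms of quantities that decay faster
(Prop.~\ref{P:eqs}).

Second, the natural energy of FFE is the Maxwell energy associated with the multiplier
$X=\partial_t+v\cdot\nabla$, where $v$ is the drift velocity. It loses coercivity as
$|v|\uparrow1$, which is exactly the regime we must reach. We use the weight
$e^{-\Lambda u}$. The leading bulk term is then the stress tensor evaluated on
$\partial_t+\partial_r$ and $\Lambda X-\partial_tX$. If $\mu$ decreases wherever it is
small, the latter vector is \emph{uniformly} timelike even as $X$ becomes null
(Lemma~\ref{L:friction}). The resulting spacetime integral controls what the energy
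misses.

Third, the energy identity closes only for fields that satisfy the linearization of
$E\cdot B=0$, and derivatives of the solution do not. A general correction would create
errors that are not integrable in time. We correct by a purely outgoing field, whose
Maxwell currents involve no transversal derivatives (Lemma~\ref{L:source}).

\subsection{Our results in the context of prior work}\label{SS:prior}
\begin{enumerate}
\item (\textbf{Well-posedness of FFE}) Komissarov \cite{Ko} analyzed the
characteristics. Pfeiffer--MacFadyen \cite{PM} and Carrasco--Reula \cite{CR} showed
that FFE is symmetric hyperbolic when $|B|>|E|$. Our symmetrizer belongs to the family
found in \cite{CR}. The resulting local theory is not uniform as $|B|-|E|\downarrow0$.

\item (\textbf{Loss of magnetic dominance}) This has long been seen numerically; see
\cite[Sect.~3.1]{GJ}. The analytic examples known to us have symmetry or are special
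exact solutions. They include colliding plane Alfv\'en waves \cite{LBS,Mi}, the
solutions of \cite{Ad,Sa}, and the axisymmetric vacuum waves of \cite{Be}, for which
the surface $\{\mu_*=0\}$ was computed there. Interactions of fast waves with other
modes are studied by physical arguments and simulations in \cite{GL,Gr,SMP}. We know of
no earlier proof of breakdown for an open set of data.

\item (\textbf{Degenerate energy estimates}) Speck proved stable degeneration of
hyperbolicity \cite{Sp1} and stable ODE-type blowup \cite{Sp2} for scalar quasilinear
wave equations, with data dominated by their time derivative. We use the technique from
those papers of absorbing errors into the friction-type integral that appears when a
derivative falls on a vanishing energy weight. Our version also resembles the red-shift
estimate of Dafermos--Rodnianski \cite{DR}. The weight $e^{-\Lambda u}$ is a form of
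Alinhac's ghost weight \cite{Al}.

\item (\textbf{Small-data lifespans}) Lifespans governed by a radiation field go back to
John \cite{Jo} and H\"ormander \cite{Ho}, and Christodoulou \cite{Ch} described the
boundary of the maximal development for shock-forming solutions. There the breakdown is
a blowup of derivatives, while here all derivatives stay bounded. We use Klainerman's
vectorfields \cite{Kl} and the null decomposition of Christodoulou--Klainerman
\cite{CK}.
\end{enumerate}

\subsection{Notation}
\begin{itemize}
\item $f=(e,b):=(E,B-\Bo)$ is the perturbation.
\item For a vector $h$, $h_r:=\omega\cdot h$ and $h_T:=h-h_r\omega$. We call $h$
\emph{tangential} if $h_r=0$.
\item $L:=\partial_t+\partial_r$, $Dh:=L(rh)$ and $\db:=\nabla+\omega\,\partial_t$, all
acting on Cartesian components.
\item Repeated indices $\nu\in\{0,1,2,3\}$ and $i,l\in\{1,2,3\}$ are summed.
\item For $p=(t_p,x_p)\in\mathcal{X}$,
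$\Cone(p):=\{(t,x):0\leq t\leq t_p-|x-x_p|\}\subset\mathcal{X}$ is the closed backward
cone.
\end{itemize}

\section{Mathematical setup and the evolution equations}\label{S:setup}

\subsection{The drift velocity and the commutation vectorfields}
The drift velocity is $v:=E\times B/|B|^2$. Since $E\cdot B=0$, we have $E=-v\times B$
and $|v|=|E|/|B|$. The third equation in \eqref{E:FFE} says that $j-\rho v$ is parallel
to $B$.

Let $Z$ be any of $\partial_t$, the scaling $S:=t\partial_t+r\partial_r$, and the three
rotations. Rotations act on vectorfields as Lie derivatives, and the other two act
componentwise. Then $Z\omega=0$, $Z$ obeys the Leibniz rule for dot and cross products,
and $Z$ commutes with $D$. We set $|h|_k:=\sum_{|I|\leq k}|Z^Ih|$, and $Z^{\leq1}h$
denotes the array of $h$ and all $Zh$.

We have $rL=S-u\partial_t$ and $\db=\omega L+r^{-1}\nabla_\omega$. Hence, in the strip
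$\{-M\leq u\leq-1\}$, the expressions $Dh$ and $r\db h$ are linear combinations of
$Z^{\leq1}h$ with coefficients smooth in $(u,\omega)$. In particular, $|h|_k$ controls
all Cartesian derivatives of $h$ of order at most $k$ there.

\subsection{Null components}
For any pair $f=(e,b)$, we define
\[
\alpha[f]:=e_T+\omega\times b,\qquad \ua[f]:=e_T-\omega\times b,\qquad
g[f]:=(\alpha[f],e_r,b_r).
\]
These maps commute with $Z$. We omit the argument when $f$ is the perturbation. A pair
has $g[f]=0$ exactly when it is \emph{outgoing}, that is, of the form
$(h,\omega\times h)$ with $h$ tangential. Every $f$ is the sum of the outgoing pair with
$h=\frac12\ua[f]$ and a linear function of $g[f]$. Direct computation gives
\begin{equation}\label{E:null}
2e\cdot b=2e_rb_r-\ua\cdot(\omega\times\alpha),\qquad
|b|^2-|e|^2=b_r^2-e_r^2-\alpha\cdot\ua .
\end{equation}
For tangential $h$, the formula for the curl in spherical coordinates gives
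\begin{equation}\label{E:curl}
\db\times h=r^{-1}\omega\times Dh-\omega\,\nabla\cdot(\omega\times h),\qquad
\db\times(\omega\times h)=-r^{-1}Dh+\omega\,\nabla\cdot h,
\end{equation}
and $\nabla\cdot h=\db\cdot h$.

\subsection{The evolution equations in the wave zone}
We set
\[
a:=r^m\alpha[U]=\omega\times\beta+r^m\alpha .
\]
The symbol $\cf$ denotes any matrix whose entries are smooth functions of
$(u,\omega,1/r,r^mf)$, up to $1/r=0$, on the set where $a\neq0$.

\begin{proposition}[\textbf{Evolution equations for the null components}]\label{P:eqs}
Let $U$ solve \eqref{E:FFE}, and let $r$ be so large that $\Bo$ is curl-free. Then
\begin{equation}\label{E:alpha}
\partial_t\alpha=-\omega\times(\db\times e).
\end{equation}
Where $a\neq0$ and $B\neq0$, we also have
\begin{align}
D\ua,\ r\rho,\ rj&=\cf\,Z^{\leq1}g+r^{-1}\cf\,f,\label{E:transport}\\
\partial_tg&=r^{-1}\cf\,Z^{\leq1}f.\label{E:good}
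\end{align}
\end{proposition}

\begin{proof}
The pair $f$ solves Maxwell's equations with sources $(\rho,j)$. Substituting
$\nabla=\db-\omega\partial_t$, we obtain
\begin{gather*}
\partial_t(b-\omega\times e)=-\db\times e,\qquad \partial_tb_r=\db\cdot b,\qquad
\partial_te_r=\db\cdot e-\rho,\\
j=\db\times b-\partial_t(e+\omega\times b).
\end{gather*}
The cross product of $\omega$ with the first equation is \eqref{E:alpha}. It follows
that
\[
j-\rho\omega=\db\times b+\omega\times(\db\times e)-\omega\,\db\cdot e .
\]
By \eqref{E:curl}, the right side equals $-2r^{-1}Dh$ on an outgoing pair. Therefore
\begin{equation}\label{E:jrho}
r(j-\rho\omega)=-D\ua+\cf\,Z^{\leq1}g .
\end{equation}

Let $G:=E+\omega\times B=(\omega-v)\times B$, so that $r^mG_T=a$. The vector
$j-\rho\omega$ is a combination of $B$ and $\omega-v$, hence orthogonal to $G$. Since
$D\ua$ is tangential, \eqref{E:jrho} gives
\begin{equation}\label{E:pol1}
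a\cdot D\ua=\cf\,Z^{\leq1}g .
\end{equation}
Next, we apply the first identity of \eqref{E:null} to $U$ and use $E\cdot B=0$. This
gives
\[
\ua\cdot(\omega\times a)=\beta\cdot\alpha+2(\beta_r+r^mb_r)e_r .
\]
We apply $D$ to both sides. The right side becomes $\cf Z^{\leq1}g$. Since
$rL\beta=r^{-1}\cf$, we have
\begin{equation}\label{E:La}
rLa=r^{-1}\cf+r^m\cf\,Z^{\leq1}g .
\end{equation}
Absorbing $r^m\ua$ into $\cf$, we find
\begin{equation}\label{E:pol2}
(\omega\times a)\cdot D\ua=\cf\,Z^{\leq1}g+r^{-1}\cf\,f .
\end{equation}
The vectors $a$ and $\omega\times a$ span the tangential plane, so
\eqref{E:pol1} and \eqref{E:pol2} prove \eqref{E:transport} for $D\ua$. By
\eqref{E:jrho}, it also holds for $r(j-\rho\omega)$. The force-free condition reads
$\rho G=-(j-\rho\omega)\times B$, and its scalar product with $a$ gives
$\rho=\cf\,(j-\rho\omega)$. This completes the proof of \eqref{E:transport}. Equation
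\eqref{E:good} now follows from the formulas for $\partial_t\alpha$, $\partial_tb_r$
and $\partial_te_r$.
\end{proof}

\section{The maximal development and bootstrap assumptions}\label{S:boot}

\subsection{The maximal development}

\begin{definition}[\textbf{Maximal development}]
$\Dev$ is the set of $p\in\mathcal{X}$ such that \eqref{E:FFE}, \eqref{E:data} has a
solution that is smooth and satisfies $|B|>|E|$ on the closed cone $\Cone(p)$. We set
$T_\eps(x):=\sup\{t:(t,x)\in\Dev\}$.
\end{definition}

If $p\in\Dev$, then $\Cone(p)\subset\Dev$. Hence $T_\eps$ is $1$-Lipschitz.

\subsection{The wave zone}
Fix $\sigma>0$. We choose $r_0\geq2M$ so large that $\Bo$ is curl-free and
$\big||\omega\times\beta|-s\big|\leq\sigma/4$ for $r\geq r_0$, and so that
$|s(\omega)-s(\omega')|\leq\sigma$ whenever $|\omega-\omega'|^2\leq2M/r_0$. The
\emph{wave zone} is
\[
\Zone:=\{-M\leq u<-1,\ r\geq r_0\}.
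\]

\begin{lemma}[\textbf{Geometry of backward cones}]\label{L:geom}
If $q\in\Cone(p)\cap\Zone$, then
\[
u_q\leq u_p,\qquad r_q\leq r_p+M,\qquad |\omega_q-\omega_p|^2\leq2M/r_q .
\]
In particular, if $s(\omega_p)\geq2\sigma$, then $s\geq\sigma$ on $\Cone(p)\cap\Zone$.
\end{lemma}

\begin{proof}
We have $r_p-r_q\,\omega_q\cdot\omega_p\leq|x_p-x_q|\leq t_p-t_q$. Hence
$0\leq r_q(1-\omega_q\cdot\omega_p)\leq u_p-u_q\leq M$. Also,
$r_q\leq t_q+M\leq r_p+M$.
\end{proof}

From a point of $\Cone(p)\cap\Zone$, we can move backward along $\partial_t$ until
$u=-M$, or backward along $L$ until $r=r_0$, without leaving $\Cone(p)\cap\Zone$.

\subsection{Bootstrap assumptions}\label{SS:boot}
Let $A,\eta,R>0$ satisfy $\eps R^{m-1}\leq A$. Let $q\in\Dev$ and $\Cone:=\Cone(q)$.

\smallskip\noindent\underline{\textbf{Support and size at bounded times}}. On $\Cone$,
\begin{equation}\label{A0}
f=0\ \text{ for }u\leq-M,\qquad |f|_k\leq C_k\eps\ \text{ for }t\leq r_0+1
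\text{ and all }k.
\end{equation}
This is verified for small $\eps$ in Prop.~\ref{P:lwp}.

\smallskip\noindent\underline{\textbf{Position of the cone}}. On $\Cone\cap\Zone$,
\begin{equation}\label{A1}
s(\omega)\geq\sigma,\qquad r\leq R.
\end{equation}

\smallskip\noindent\underline{\textbf{Pointwise size}}. On $\Cone\cap\Zone$,
\begin{equation}\label{A2}
r^m|f|_{11}\leq A\,r/R .
\end{equation}

\smallskip\noindent\underline{\textbf{$\mu$ decreases where it is small}}. On
$\Cone\cap\Zone$,
\begin{equation}\label{A3}
\mu\leq\eta\ \Longrightarrow\ \partial_t\mu\leq-\eta .
\end{equation}

We know that $\mu>0$ on $\Cone$, but we assume no quantitative lower bound. The constant
$A$ need not be small. Our only largeness assumption is $R\geq R_0$, where $R_0$
depends only on $\sigma,A,\eta,M$ and $\Bo$.

\section{Energy identities}\label{S:energy}

\subsection{Definitions}
For a pair $f=(e,b)$, the Maxwell stress tensor is
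\[
T^{00}=\tfrac12|f|^2,\qquad T^{0i}=T^{i0}=(e\times b)^i,\qquad
T^{il}=\tfrac12|f|^2\delta^{il}-e^ie^l-b^ib^l .
\]
For spacetime vectors $V=(V_0,V_i)$ and $W=(W_0,W_i)$, let
\[
Q[f](V,W):=T^{00}V_0W_0-T^{0i}(V_0W_i+V_iW_0)+T^{il}V_iW_l .
\]
The dominant energy condition says that $Q[f](V,W)\geq0$ when $V$ and $W$ are future
causal. One checks that $Q[f](L,\partial_t)=\frac12|g[f]|^2$. Given a vectorfield $v$
with $|v|\leq1$, we set $X:=(1,v)$ and
\begin{align*}
P^\nu[f]&:=T^{\nu0}-v_iT^{\nu i},\qquad\qquad
\Sym f:=(e+v\times b,\ b-v\times e),\\
\Mx f&:=(\partial_te-\nabla\times b+v\,\nabla\cdot e,\ \
\partial_tb+\nabla\times e+v\,\nabla\cdot b).
\end{align*}
The matrix $\Sym$ is symmetric, $1-|v|\leq\Sym\leq2$, and
$P^0[f]=\frac12\Sym f\cdot f$. Hence
\begin{equation}\label{E:Hf}
|\Sym f|^2\leq4P^0[f].
\end{equation}

\subsection{Basic energy identity}

\begin{lemma}[\textbf{Weighted energy identity}]\label{L:id}
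For every smooth pair $f$ and every constant $\Lambda$,
\begin{align}
\partial_\nu P^\nu[f]&=\Sym f\cdot\Mx f-T^{\nu i}\partial_\nu v_i,\label{E:id0}\\
e^{\Lambda u}\partial_\nu\big(e^{-\Lambda u}P^\nu[f]\big)
&=-Q[f](L,\Lambda X-\partial_tX)+\Sym f\cdot\Mx f-T^{li}\db_lv_i .\label{E:id}
\end{align}
\end{lemma}

\begin{proof}
Put $J_1:=\partial_te-\nabla\times b$ and $J_2:=\partial_tb+\nabla\times e$. Then
\[
\partial_\nu T^{\nu0}=e\cdot J_1+b\cdot J_2,\qquad
\partial_\nu T^{\nu i}=(J_1\times b+e\times J_2-e\,\nabla\cdot e-b\,\nabla\cdot b)^i,
\]
which gives \eqref{E:id0}. For \eqref{E:id}, we note that
$P^\nu\partial_\nu u=Q(L,X)$. Moreover, writing
$\partial_lv=\db_lv-\omega_l\partial_tv$, we have
$-T^{\nu i}\partial_\nu v_i=Q(L,\partial_tX)-T^{li}\db_lv_i$.
\end{proof}

\subsection{The corrected derivatives}
From now on $v$ is the drift velocity of the solution. Let $f_I=(e_I,b_I):=Z^If$ and
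$g_I:=Z^Ig$. Let $(\rho_I,j_I):=\hat Z^I(\rho,j)$, where $\hat S:=S+1$ and $\hat Z:=Z$
otherwise. In $\Zone$, $f_I$ solves Maxwell's equations with sources $(\rho_I,j_I)$, so
\begin{equation}\label{E:MfI}
\Mx f_I=-(j_I-\rho_Iv,\ 0).
\end{equation}

\begin{definition}[\textbf{Corrected derivatives and the energy density}]
Where $a\neq0$, we set
\[
\chi_I:=e_I\cdot B+b_I\cdot E,\qquad
h_I:=-r^m\chi_I\,\frac{\omega\times a}{|a|^2},\qquad
\tilde f_I=(\tilde e_I,\tilde b_I):=f_I-(h_I,\omega\times h_I),
\]
and $\En_N:=\sum_{|I|\leq N}P^0[\tilde f_I]$.
\end{definition}

For tangential $h$, we have
$h\cdot B+(\omega\times h)\cdot E=-r^{-m}h\cdot(\omega\times a)$. Hence
$\tilde e_I\cdot B+\tilde b_I\cdot E=0$. Since $B\times v=E$ and the correction is
outgoing, we conclude that
\begin{equation}\label{E:orth}
(\tilde e_I+v\times\tilde b_I)\cdot B=0,\qquad g[\tilde f_I]=g_I .
\end{equation}

\section{A priori estimates}\label{S:apriori}

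\subsection{Conventions for constants}
In this section we assume \eqref{A0}--\eqref{A3}. Pointwise estimates hold on
$\Cone\cap\Zone$. Constants may depend on $\sigma,A,\eta,M,\Bo$, on the order of
differentiation, and on finitely many of the constants in \eqref{A0}. They never depend
on $\eps$, $R$, $\Cone$ or $\min\mu$. The constants in Subsect.~\ref{SS:coerc} depend
only on $\sigma,A,\eta,M$ and $\Bo$, and they alone determine $R_0$.

\subsection{Coercivity estimates}\label{SS:coerc}

\begin{lemma}[\textbf{Basic pointwise bounds}]\label{L:basic}
If $R_0$ is large, then
\begin{equation}\label{E:basic}
|a|\geq\sigma/2,\qquad r^m|B|\approx r^m|\Bo|\approx1,\qquad
|\partial_tv|\lesssim1,\qquad |\db v|\lesssim R^{-1}.
\end{equation}
Moreover, every pair $F$ satisfies
\begin{equation}\label{E:coerc}
|F|^2\lesssim P^0[F]+|g[F]|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:alpha} and \eqref{A2}, $r^m|\partial_t\alpha|\lesssim R^{-1}$. Integrating
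from $u=-M$, we get $r^m|\alpha|\lesssim R^{-1}$. As $|\omega\times\beta|\geq3\sigma/4$,
we obtain $|a|\geq\sigma/2$. Since $|a|\leq r^m(|E|+|B|)\leq2r^m|B|$, we get
$r^m|B|\approx1$. Then $|v|_1\lesssim r^m|f|_1\lesssim r/R$, which completes
\eqref{E:basic}.

For $F=(F_1,F_2)$, we have $F_1\times F_2=\frac12|F|^2\omega+O(|F||g[F]|)$, because the
error vanishes on outgoing pairs. Therefore
$P^0[F]=\frac12(1-v\cdot\omega)|F|^2+O(|F||g[F]|)$. Since $|v|\leq1$ and
$G=(\omega-v)\times B$,
\[
2(1-v\cdot\omega)\geq|\omega-v|^2\geq|G|^2/|B|^2\gtrsim1 .
\]
Young's inequality now gives \eqref{E:coerc}.
\end{proof}

\begin{lemma}[\textbf{The coercive bulk term}]\label{L:friction}
There are constants $\Lambda,c_0>0$ such that every pair $F$ satisfies
\[
Q[F](L,\Lambda X-\partial_tX)\geq\tfrac18c_0\,|g[F]|^2 .
\]
\end{lemma}

\begin{proof}
Let $\lambda:=1-|v|^2=w\mu$, where $w:=|\Bo|^2/|B|^2$. We have $w\approx1$ and
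$|\partial_tw|+|\partial_t\mu|\lesssim1$. For all large $\Lambda$,
\[
\Lambda\lambda-\partial_t\lambda
=w\big\{(\Lambda-\partial_t\ln w)\mu-\partial_t\mu\big\}\geq w\eta\geq c_0,
\]
with $c_0>0$ independent of $\Lambda$. Indeed, where $\mu\leq\eta$ this follows from
\eqref{A3} and $\mu>0$, and elsewhere it follows from the size of $\Lambda$. Enlarging
$\Lambda$, we obtain
\[
|\Lambda v-\partial_tv|^2=\Lambda^2-\Lambda(\Lambda\lambda-\partial_t\lambda)
+|\partial_tv|^2\leq\Lambda^2-c_0\Lambda+C\leq(\Lambda-c_0/4)^2 .
\]
Thus $\Lambda X-\partial_tX-\frac14c_0\partial_t$ is future causal. The lemma follows
from the dominant energy condition and $Q[F](L,\partial_t)=\frac12|g[F]|^2$.
\end{proof}

\subsection{Pointwise estimates for the inhomogeneous terms}
In this subsection we fix $K\geq11$, put $N:=2K-3$, and assume that
\begin{equation}\label{E:HK}
r^m|f|_K\lesssim r/R .
\end{equation}
For $K=11$ this is \eqref{A2}.

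\begin{lemma}[\textbf{The commuted evolution equations}]\label{L:comm}
For $0\leq k\leq N-1$,
\begin{gather}
|g|_k(t,x)\lesssim r^{-1}\sup_{t'\leq t}|f|_{k+1}(t',x),\qquad
r^m|g|_{K-1}\lesssim R^{-1},\label{E:gk}\\
|D\ua|_k+r|\rho|_k+r|j|_k\lesssim|g|_{k+1}+r^{-1}|f|_k .\label{E:Dk}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{A2} and \eqref{E:basic}, the arguments of $\cf$ lie in a fixed compact subset
of its domain. By the chain rule, $|\cf\,\phi|_k$ is bounded by a sum of products
$|\phi|_{k_0}\prod_{n\geq1}r^m|f|_{k_n}$ with $\sum_{n\geq0}k_n\leq k\leq2K-4$. If
$k_n>K$ for some $n\geq1$, then all the other orders are at most $K-5$. Hence
\begin{equation}\label{E:prod}
|\cf\,\phi|_k\lesssim|\phi|_k+r^m|\phi|_{K-5}|f|_k .
\end{equation}
With $\phi=Z^{\leq1}f$, \eqref{E:good} gives $|\partial_tg|_k\lesssim r^{-1}|f|_{k+1}$.
Since $[\partial_t,Z]$ is $0$ or $\partial_t$, integration from $u=-M$ proves the first
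bound in \eqref{E:gk}. The second follows from the first and \eqref{E:HK}. Finally,
\eqref{E:Dk} follows from \eqref{E:transport}, \eqref{E:prod} and
$r^m|g|_{K-1}\lesssim R^{-1}\leq r^{-1}$.
\end{proof}

\begin{lemma}[\textbf{The source term in the energy identity}]\label{L:source}
We have
\begin{equation}\label{E:equiv}
|f|_N\lesssim\En_N^{1/2}+|g|_N,
\end{equation}
and for $|I|\leq N$,
\begin{equation}\label{E:source}
|\Sym\tilde f_I\cdot\Mx\tilde f_I|\lesssim
r^{-1}\En_N^{1/2}|g|_N+(r^{-2}+R^{-1})\En_N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{G}:=|g|_N+(r^{-1}+r/R)|f|_N$.

\smallskip\noindent\textbf{Bounds for $h_I$}: Since $e\cdot B=0$, we have
$\chi_\emptyset=e\cdot b$. For $I\neq\emptyset$, applying $Z^I$ to
$e\cdot(\Bo+b)=0$ gives
\[
r^m\chi_I=-\sum_{I_2\neq\emptyset}e_{I_1}\cdot r^mZ^{I_2}\Bo
-\sum_{I_1,I_2\neq\emptyset}r^me_{I_1}\cdot b_{I_2},
\]
where the sums run over the Leibniz splittings of $I$. In each quadratic term, one
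factor has order at most $K-2$. Therefore
\begin{equation}\label{E:h}
|h_I|\lesssim|f|_{|I|-1}\ \ (I\neq\emptyset),\qquad |h_\emptyset|\lesssim|g|,\qquad
|h_I|_1\lesssim|f|_N,
\end{equation}
where the middle bound uses \eqref{E:null}. Estimate \eqref{E:equiv} follows from
\eqref{E:coerc}, \eqref{E:orth} and \eqref{E:h} by induction on $|I|$.

We claim that
\begin{equation}\label{E:Dh}
|Dh_I|\lesssim\mathcal{G}.
\end{equation}
By \eqref{E:La} and \eqref{E:gk}, $|rLa|\lesssim r^{-1}$. Also,
$rL(r^mZ^{I_2}\Bo)=O(r^{-1})$. So the terms in which the derivative falls on $a$ or
$\Bo$ are $O(r^{-1}|f|_N)$. Next, $e$ equals $\frac12\ua$ plus a linear function of $g$,
so \eqref{E:Dk} gives $|De_{I_1}|\lesssim\mathcal{G}$ for $|I_1|\leq N-1$. Finally, $D$
applied to a quadratic term is $O(r^m|f|_K|f|_N)=O(r|f|_N/R)$. This proves
\eqref{E:Dh}.

\smallskip\noindent\textbf{The contribution of $\Mx f_I$}: Applying $\hat Z^I$ to
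$\rho E+j\times B=0$, we find
\[
(j_I-\rho_Iv)\times B=j_I\times B+\rho_IE
=-\sum_{I_2\neq\emptyset}\big(\rho_{I_1}Z^{I_2}E+j_{I_1}\times Z^{I_2}B\big).
\]
Hence the part of $j_I-\rho_Iv$ orthogonal to $B$ is bounded by a constant times
\[
\sum_{I_2\neq\emptyset}(|\rho_{I_1}|+|j_{I_1}|)(1+r^m|f_{I_2}|).
\]
If $|I_2|\leq K$, the summand is $O(r^{-1}\mathcal{G})$ by \eqref{E:Dk}. Otherwise
$|I_1|\leq K-4$, and \eqref{E:HK}--\eqref{E:Dk} give
$r^m(|\rho_{I_1}|+|j_{I_1}|)\lesssim r^{-2}$, with the same conclusion. By
\eqref{E:orth}, the part parallel to $B$ does not contribute to
$\Sym\tilde f_I\cdot\Mx f_I$. Thus \eqref{E:MfI} and \eqref{E:Hf} yield
\begin{equation}\label{E:s1}
|\Sym\tilde f_I\cdot\Mx f_I|\lesssim r^{-1}\En_N^{1/2}\mathcal{G}.
\end{equation}

\smallskip\noindent\textbf{The contribution of the correction}: By \eqref{E:curl}, with
$h=h_I$,
\[
\Mx(h,\omega\times h)=r^{-1}(Dh,\ \omega\times Dh)
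-\big((\omega-v)\,\nabla\cdot h,\ (\omega-v)\,\nabla\cdot(\omega\times h)\big).
\]
By \eqref{E:Dh}, the first term obeys the bound \eqref{E:s1}. The two divergences are
$O(r^{-1}|f|_N)$ by \eqref{E:h}, because $h$ is tangential. They are multiplied by
\begin{align*}
(\tilde e_I+v\times\tilde b_I)\cdot(\omega-v)
&=\omega\cdot\tilde e_I-v\cdot(\tilde e_I+\omega\times\tilde b_I),\\
(\tilde b_I-v\times\tilde e_I)\cdot(\omega-v)
&=\omega\cdot\tilde b_I-v\cdot(\tilde b_I-\omega\times\tilde e_I).
\end{align*}
The left sides are $O(\En_N^{1/2})$ by \eqref{E:Hf}. The right sides vanish on outgoing
pairs, so they are $O(|g|_N)$. By \eqref{E:equiv}, the second term therefore contributes
at most a constant times
\[
r^{-1}(\En_N^{1/2}+|g|_N)\min\{\En_N^{1/2},|g|_N\}\leq2r^{-1}\En_N^{1/2}|g|_N .
\]
Inserting \eqref{E:equiv} into $\mathcal{G}$ and using $r\leq R$, we arrive at
\eqref{E:source}.
\end{proof}

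\subsection{The main a priori estimates}

\begin{proposition}[\textbf{Estimates that are uniform in $\min\mu$}]\label{P:apriori}
Under the assumptions of Subsect.~\ref{SS:boot}, for every $k\geq0$ we have, on
$\Cone\cap\Zone$,
\begin{equation}\label{E:apriori}
|f|_k\leq C_k\,\eps\,r^{-1},\qquad |g|_k+|D\ua|_k\leq C_k\,\eps\,r^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Assume \eqref{E:HK} for some $K\geq11$, and let $N=2K-3$.

\smallskip\noindent\textbf{The energy estimate}: We apply \eqref{E:id} to each
$\tilde f_I$, with $\Lambda$ from Lemma~\ref{L:friction}. By Lemma~\ref{L:basic}, the
last term of \eqref{E:id} is at most $CR^{-1}(P^0[\tilde f_I]+|g_I|^2)$, with $C$
independent of $N$. We choose $R_0$ so that $C/R_0\leq c_0/32$. Lemma~\ref{L:friction},
\eqref{E:source} and Young's inequality then give
\begin{equation}\label{E:div}
e^{\Lambda u}\partial_\nu\Big(e^{-\Lambda u}\sum_{|I|\leq N}P^\nu[\tilde f_I]\Big)
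+\frac{c_0}{16}\sum_{|I|\leq N}|g_I|^2\leq C_N(r^{-2}+R^{-1})\En_N .
\end{equation}
We integrate over $\Cone\cap\{r_0\leq t\leq t',\ u\geq-M\}$, which lies in $\Zone$. All
terms vanish on $\{u=-M\}$. The flux through the lateral boundary of $\Cone$ is
nonnegative by the dominant energy condition, since $X$ is causal. On this region,
$e^{-\Lambda u}\approx1$ and $t<r\leq R$, and $\int_{r_0}^R(t^{-2}+R^{-1})\,dt\leq2$.
Gronwall's inequality and \eqref{A0} give
\[
\sup_{t'\geq r_0}\int_{\Cone\cap\{t=t'\}}\En_N\,dx
+\int_{\Cone\cap\{t\geq r_0\}}|g|_N^2\,dx\,dt\lesssim\eps^2 .
\]

\smallskip\noindent\textbf{Pointwise bounds}: Let $q'\in\Cone\cap\Zone$ have
$t_{q'}\geq r_0+1$. The set $\Cone(q')\cap\{t\geq t_{q'}-1\}$ is a translate of a fixed
Lipschitz domain in $\mathbb{R}^4$. By \eqref{E:equiv}, the $L^2$ norm of $|f|_N$ over
it is $O(\eps)$. The embedding $H^3\subset L^\infty$ on this domain, together with
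\eqref{A0} for earlier times, gives $|f|_{N-3}\lesssim\eps$.

Suppose that $|f|_k\lesssim\eps\,\varpi(r)$ for some $2\leq k\leq N$. Lemma~\ref{L:comm}
gives $|g|_{k-1}+|D\ua|_{k-2}\lesssim\eps\,\varpi/r$. We integrate
$L(rZ^I\ua)=Z^ID\ua$ from $r=r_0$ and obtain
\[
|f|_{k-2}\lesssim\frac{\eps}{r}\Big(1+\varpi(r)+\int_{r_0}^r\varpi(r')\,\frac{dr'}{r'}\Big).
\]
Starting from $\varpi=1$, we get $|f|_{N-5}\lesssim\eps r^{-1}\ln r$, and then
$|f|_{N-7}\lesssim\eps r^{-1}$.

\smallskip\noindent\textbf{Induction on $K$}: We have $N-7=2K-10\geq K+1$ and
$\eps r^{m-1}\leq Ar/R$. So \eqref{E:HK} holds with $K+1$ in place of $K$. No step
required a larger $R_0$ for larger $K$. This proves the first bound in
\eqref{E:apriori} for all $k$, and the second follows from Lemma~\ref{L:comm}.
\end{proof}

\section{Local well-posedness and the radiation field}\label{S:lwp}

\subsection{The local theory}
We use the standard theory of quasilinear symmetric hyperbolic systems with smooth
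coefficients \cite{Ka,Ma}. Smooth data have a unique local smooth solution, which obeys
finite speed of propagation. It stays smooth as long as it is bounded in $C^1$ and stays
in a compact subset of the state space. On a fixed time interval, it persists under
perturbations of the data and the source term that are small in finitely many
derivatives, and it depends smoothly on them.

\begin{proposition}[\textbf{Local well-posedness}]\label{P:lwp}
The solutions on the cones $\Cone(p)$, $p\in\Dev$, agree on overlaps, and $f=0$ for
$u\leq-M$. The set $\Dev$ is relatively open in $\mathcal{X}$. For each $t_1$ there is
$\eps_1>0$ such that for $\eps\leq\eps_1$, we have
$\mathcal{X}\cap\{t\leq t_1\}\subset\Dev$ and, on this set,
\begin{equation}\label{E:short}
|f-\eps\dot f|_k\leq C(k,t_1)\,\eps^2\qquad\text{for all }k.
\end{equation}
For given $M$, each of $\eps_1$ and $C(k,t_1)$ depends on finitely many derivatives of
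the profile.
\end{proposition}

\begin{proof}
We reduce \eqref{E:FFE} to a symmetric hyperbolic system, following \cite{PM,CR}. By
\eqref{E:id0} with constant $v$, we have $\Sym\Mx=\mathsf{A}^\nu(v)\partial_\nu$, where
$\mathsf{A}^\nu$ is the symmetric matrix of the quadratic form $2P^\nu$. On
$\{|B|>|E|\}$, let $\Pi(U)$ be the orthogonal projection of $\mathbb{R}^6$ onto the
orthogonal complement of $(B,E)$. Consider
\begin{equation}\label{E:sym}
\Pi\mathsf{A}^\nu\Pi\,\partial_\nu U+(1-\Pi)\,\partial_tU=0 .
\end{equation}
This system is symmetric hyperbolic. Its speeds are at most $1$ by the dominant energy
condition.

If $E\cdot B=0$, then $\Pi\partial_\nu U=\partial_\nu U$ and $\Sym(B,0)=(B,E)$. In that
case \eqref{E:sym} says that $\Mx U$ is parallel to $(B,0)$. So solutions of
\eqref{E:FFE} solve \eqref{E:sym}. Conversely, \eqref{E:sym} implies
$\partial_t(E\cdot B)=0$, so $E\cdot B=0$ persists. The divergence of the second
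component of $\Mx U$ then gives
$\partial_t(\nabla\cdot B)+\nabla\cdot(v\,\nabla\cdot B)=0$, so $\nabla\cdot B=0$
persists in cones. Hence \eqref{E:FFE} holds.

All claims except openness now follow directly from the standard theory. For openness,
extend a solution on $\Cone(p)$ smoothly to a neighborhood, keeping the data at $t=0$.
Its residual in \eqref{E:sym} is $O(\delta^n)$, for every $n$ and in every $C^k$, within
distance $2\delta$ of $\Cone(p)$. For small $\delta$, stability therefore gives an exact
solution on $\Cone(t_p+\delta,x_p)$.
\end{proof}

\subsection{The radiation field}

\begin{lemma}[\textbf{Linear asymptotics}]\label{L:rad}
For every $\sigma>0$ and $k\geq0$, on $\Zone\cap\{s\geq\sigma\}$ we have
\begin{equation}\label{E:lin}
|\dot f|_k\lesssim r^{-1},\qquad |g[\dot f]|_k+|D\ua[\dot f]|_k\lesssim r^{-2},\qquad
\Big|\frac{2r\,\beta\cdot\dot b}{|\beta|^2}+\Rad\Big|_k\lesssim r^{-1}.
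\end{equation}
The function $\Rad$ is smooth, vanishes for $u\leq-M$, and is linear in $\mathsf{p}$.
Each of its $C^k$ norms on $\{s\geq\sigma\}$ is bounded by finitely many derivatives of
$\mathsf{p}$.
\end{lemma}

\begin{proof}
Fix $p\in\Zone$ with $s(\omega_p)\geq2\sigma$. Take $A=1$, $\eta=1/2$ and
$R=\max\{R_0,r_p+M\}$. By Lemma~\ref{L:geom} and Prop.~\ref{P:lwp}, all assumptions of
Subsect.~\ref{SS:boot} hold on $\Cone(p)$ once $\eps$ is small, depending on $p$. We
divide \eqref{E:apriori} by $\eps$ and let $\eps\downarrow0$. This gives the first two
bounds at $p$, with constants independent of $p$. We then replace $\sigma$ by
$\sigma/2$, the bounds being trivial for bounded $r$.

Integrating along $L$, we see that $r\ua[\dot f]$ converges at rate $1/r$, together with
all its derivatives in $(u,\omega)$. Since $\dot b-\frac12\omega\times\ua[\dot f]$ is a
linear function of $g[\dot f]$, the remaining claims follow.
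\end{proof}

\subsection{Closing the bootstrap argument}

\begin{proposition}[\textbf{Comparison with the linear prediction}]\label{P:close}
Fix $\sigma,\eta,y_0>0$ and define $R$ by $\eps R^{m-1}=y_0$. Let $p\in\mathcal{X}$
satisfy $s(\omega_p)\geq2\sigma$ and $r_p+M\leq R$. Assume that on $\Cone(p)\cap\Zone$,
\begin{equation}\label{E:adm}
\mu_*\leq2\eta\ \Longrightarrow\ \partial_t\mu_*\leq-2\eta .
\end{equation}
If $\eps$ is small, independently of $p$, then \eqref{E:apriori} holds on
$\Cone(p)\cap\Zone\cap\Dev$, and there
\begin{equation}\label{E:mucomp}
|\mu-\mu_*|_1=o(1)\qquad\text{as }\eps\downarrow0,\text{ uniformly in }p .
\end{equation}
If $T_\eps(x_p)\leq t_p$, then the solution extends smoothly to
$\Cone(T_\eps(x_p),x_p)$, and $\mu$ vanishes at some point of this cone that lies in
$\Zone$.
\end{proposition}

\begin{proof}
Choose $A_0$ with $|\dot f|_{11}\leq A_0/r$ on $\Zone\cap\{s\geq\sigma\}$. Let
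$q\in\Cone(p)\cap\Dev$, and suppose that on $\Cone(q)\cap\Zone$,
\begin{equation}\label{E:BA}
|f|_{11}\leq(A_0+2)\,\eps/r,\qquad |\mu-\mu_*|_1\leq\eta .
\end{equation}
Then \eqref{A0}--\eqref{A3} hold with $A=(A_0+2)y_0$, so \eqref{E:apriori} holds.

Let $r_1\geq r_0$. For $r\leq r_1$ we use \eqref{E:short}. For $r\geq r_1$ we use
\eqref{E:apriori} and \eqref{E:lin}, integrating $D(\ua-\eps\ua[\dot f])$ along $L$
from $r_1$. For $\eps$ small depending on $r_1$, we get
\[
\eps^{-1}r\,|f-\eps\dot f|_{11}\leq C(r_1)\,\eps+C/r_1,
\]
with $C$ independent of $r_1$. Since $r_1$ is arbitrary, the left side is $o(1)$. Next,
\[
\mu=1+\frac{2r^m\beta\cdot b}{|\beta|^2}+\frac{r^{2m}(|b|^2-|e|^2)}{|\beta|^2}.
\]
In the norm $|\cdot|_1$, the middle term is $-\eps r^{m-1}\Rad+o(1)$ by \eqref{E:lin}.
By \eqref{E:null} and \eqref{E:apriori}, the last term is
$O(\eps^2r^{2m-3})=O(R^{-1})$. This proves \eqref{E:mucomp} on $\Cone(q)\cap\Zone$, and
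both bounds in \eqref{E:BA} are strictly improved for small $\eps$. A continuity
argument along the cones $\Cone(t,x_q)$, $0\leq t\leq t_q$, which miss $\Zone$ when
$t=0$, removes the assumption \eqref{E:BA}.

Suppose that $T_\eps(x_p)\leq t_p$. The union of the cones $\Cone(t,x_p)$,
$t<T_\eps(x_p)$, is convex, and every derivative of $U$ is bounded on it. So $U$ extends
smoothly to its closure. If $\mu>0$ on the closure, then $(T_\eps(x_p),x_p)\in\Dev$,
which contradicts openness. Finally, $\mu=1+O(\eps)$ outside $\Zone$ by
Prop.~\ref{P:lwp}.
\end{proof}

\section{The main theorem}\label{S:main}

We call $(u_*,\omega_*)\in(-M,-1)\times\mathbb{S}$ a \emph{leading point} if $\Rad>0$
and $\partial_u\Rad>0$ there, and $\Rad(u,\omega_*)<\Rad(u_*,\omega_*)$ for all
$u<u_*$. We also set
\[
\Rad^\sharp(u,\omega):=\max_{u'\leq u}\Rad(u',\omega)\geq0 .
\]

\begin{theorem}[\textbf{Generic loss of magnetic dominance}]\label{T:main}
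Let $\Bo$ be an equilibrium and $\mathsf{p}$ a profile as in Subsect.~\ref{SS:eq}, and
consider the data \eqref{E:data}.

\smallskip\noindent\underline{\textbf{Location of the boundary of the maximal
development}}: Fix $y>0$, $u<-1$ and $\omega\in\mathbb{S}$. Let $p_\eps$ be the point
with these values of $u$ and $\omega$ and with $\eps r^{m-1}=y$. For all small $\eps$,
\begin{equation}\label{E:dichotomy}
p_\eps\in\Dev\ \text{ if }\ y\Rad^\sharp(u,\omega)<1,\qquad
p_\eps\notin\Dev\ \text{ if }\ y\Rad^\sharp(u,\omega)>1 .
\end{equation}

\smallskip\noindent\underline{\textbf{Description of the breakdown}}: If $\sup\Rad>0$,
there are leading points at which $\Rad$ is arbitrarily close to $\sup\Rad$. Let
$(u_*,\omega_*)$ be any leading point and $y_*:=1/\Rad(u_*,\omega_*)$. For each small
$\delta'>0$ there are $\delta,\eps_0>0$ such that the following hold for
$\eps\leq\eps_0$ and all $x$ in
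\[
\mathcal{U}_\eps:=\{x:\ |\eps r^{m-1}-y_*|<\delta,\ |\omega-\omega_*|<\delta\}.
\]
\begin{enumerate}
\item[(a)] $T_\eps$ is smooth on $\mathcal{U}_\eps$, with $|\nabla T_\eps|<1$ and
$|T_\eps-r-u_*|\leq\delta'$. Moreover, $\eps r^{m-1}\Rad(T_\eps-r,\omega)=1+o(1)$
uniformly on $\mathcal{U}_\eps$.
\item[(b)] The solution is smooth on the closed cone $\Cone(T_\eps(x),x)$, where
$|f|_k\leq C_k\eps/r$ for all $k$.
\item[(c)] We have $|B|>|E|$ on this cone except at its vertex. At the vertex,
$|B|=|E|\neq0$ and $\partial_t(|B|^2-|E|^2)<0$. In particular, the Lorentz factor
$(1-|v|^2)^{-1/2}$ blows up like $(T_\eps(x)-t)^{-1/2}$, and every $C^1$ extension has
$|E|>|B|$ just after the vertex.
\end{enumerate}

\smallskip\noindent\underline{\textbf{Stability}}: There is an integer $k_0$ such that
(a)--(c) hold, with the same $\delta$ and $\eps_0$, for all profiles with the same $M$
in a $C^{k_0}$-neighborhood of $\mathsf{p}$, each with its own $\Rad$.

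\smallskip\noindent\underline{\textbf{Genericity and the lifespan}}: The condition
$\sup\Rad>0$ is $C^{k_0}$-open among profiles with the same $M$. Every profile is a
$C^\infty$ limit of profiles that satisfy it and are supported in a common ball. If it
holds and $\tau>(\sup\Rad)^{-1/(m-1)}$, then for small $\eps$ there is no smooth
solution of \eqref{E:FFE}, \eqref{E:data} with $|B|>|E|$ on
$[0,\tau\eps^{-1/(m-1)}]\times\{r>1\}$.
\end{theorem}

\begin{proof}
In the setting of Prop.~\ref{P:close}, Lemma~\ref{L:geom} gives
$\omega=\omega_p+O(r^{-1/2})$ on $\Cone(p)\cap\Zone$. Therefore, on this set,
\begin{equation}\label{E:freeze}
\mu_*=1-\eps r^{m-1}\Rad(u,\omega_p)+O(R^{-1/2}),\qquad
\partial_t\mu_*=-\eps r^{m-1}\partial_u\Rad(u,\omega_p)+O(R^{-1/2}).
\end{equation}

\smallskip\noindent\textbf{Proof of the first half of \eqref{E:dichotomy}}: The case
$u\leq-M$ is trivial. Otherwise take $2\sigma=s(\omega)$ and $y_0=2y$. By
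Lemma~\ref{L:geom} and \eqref{E:freeze}, there is $\eta>0$ such that $\mu_*\geq3\eta$ on
$\Cone(p_\eps)\cap\Zone$ for small $\eps$. So \eqref{E:adm} holds vacuously, and
\eqref{E:mucomp} gives $\mu\geq\eta$. By the last assertion of Prop.~\ref{P:close},
$T_\eps(x_{p_\eps})>t_{p_\eps}$.

\smallskip\noindent\textbf{Existence of leading points}: By Sard's theorem, almost every
$z\in(0,\Rad^\sharp(u,\omega))$ is a regular value of $\Rad(\cdot,\omega)$. The smallest
$u_*$ with $\Rad(u_*,\omega)=z$ satisfies $u_*<u$, and $(u_*,\omega)$ is a leading
point.

\smallskip\noindent\textbf{Proof of (a)--(c)}: Let $\delta'$ be so small that
$u_*+\delta'<-1$ and $\partial_u\Rad(\cdot,\omega_*)>0$ on $[u_*-\delta',u_*+\delta']$.
Consider $\phi(y,u):=1-y\Rad(u,\omega_*)$ on $[0,y_*]\times[-M,u_*+\delta']$. Wherever
$\phi\leq0$, we have $y>0$ and $u\geq u_*$, and hence $\partial_u\phi<0$. By
compactness, there is $\eta\in(0,1/8)$ such that
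\[
\phi\leq4\eta\ \Longrightarrow\ \partial_u\phi\leq-4\eta\ \text{ and }\ u>u_*-\delta',
\qquad\text{and}\qquad \phi(y_*,u_*+\delta')\leq-4\eta .
\]
Take $4\sigma=s(\omega_*)$ and $y_0=2y_*$. For $x\in\mathcal{U}_\eps$, let
$p:=(|x|+u_*+\delta',x)$. If $\delta$ and $\eps$ are small, then by \eqref{E:freeze},
$\mu_*$ and $\partial_t\mu_*$ differ by at most $\eta/2$ on $\Cone(p)\cap\Zone$ from
$\phi$ and $\partial_u\phi$ evaluated at $(\min\{\eps r^{m-1},y_*\},u)$. Hence
\eqref{E:adm} holds, and Prop.~\ref{P:close} applies. Decreasing $\delta$ if necessary,
we also have $\mu_*(p)\leq-3\eta$, so \eqref{E:mucomp} rules out $p\in\Dev$. Thus
$T_\eps(x)\leq t_p$. The solution therefore extends smoothly to
$\Cone':=\Cone(T_\eps(x),x)$, which proves (b), and $\mu\geq0$ vanishes somewhere in
$\Cone'\cap\Zone$.

Consider a point of $\Cone'$ at which $\mu\leq\eta$. There, $\mu_*\leq2\eta$, so
$r\gtrsim R$ and $u>u_*-\delta'$. By \eqref{E:mucomp} and the identity
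$rL\mu_*=-(m-1)(1-\mu_*)$, we also have
\[
\partial_t\mu\leq-\eta,\qquad rL\mu\leq-1,\qquad |\db\mu|\lesssim r^{-1}.
\]
Since $\nabla=\db-\omega\partial_t$ and $\omega\cdot\db=L$, it follows for small $\eps$
that
\begin{equation}\label{E:timelike}
(\partial_t\mu)^2-|\nabla\mu|^2=2\,\partial_t\mu\,L\mu-|\db\mu|^2
\geq\frac{2\eta}{r}-\frac{C}{r^2}>0 .
\end{equation}
So $\mu$ is strictly decreasing in every future causal direction at such a point. If
$\mu$ vanished at a point of $\Cone'$ other than the vertex, it would become negative on
the segment from that point to the vertex. Hence $\mu$ vanishes exactly at the vertex.
Since $r^m|B|\approx1$ and $1-|v|^2\approx\mu$, this proves (c).

At the vertex, $\mu_*=o(1)$ and $|u-u_*|\leq\delta'$, which are the estimates in (a).
Near the vertex, $\Dev$ is the region below the Lipschitz graph of $T_\eps$, and all
derivatives of $\mu$ are bounded in it. By Stein's extension theorem
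\cite[Ch.~VI]{St}, $\mu$ extends smoothly across the graph. The implicit function
theorem shows that $T_\eps$ is smooth, and \eqref{E:timelike} gives
$|\nabla T_\eps|<1$.

\smallskip\noindent\textbf{Proof of the second half of \eqref{E:dichotomy}}: Choose a
leading point $(u_*,\omega)$ with $u_*<u$ and $y_*<y$, and take $\delta'<u-u_*$. By (a),
the point with coordinates $u$, $\omega$ and $\eps r^{m-1}=y_*$ is not in $\Dev$. It
lies on the backward radial light ray from $p_\eps$, so $p_\eps\notin\Dev$. The lifespan
bound follows, since $t<r$ in $\mathcal{X}$.

\smallskip\noindent\textbf{Proof of stability}: The smallness conditions on $\eps$ used
Props.~\ref{P:lwp}, \ref{P:apriori} and Lemma~\ref{L:rad} only for a fixed finite number
of derivatives. They are therefore uniform on bounded sets of profiles in $C^{k_0}$, for
some $k_0$. The inequalities for $\mu_*$ hold with room to spare, so they survive a
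$C^1$-small change of $\Rad$ on $\{s\geq\sigma\}$. By Lemma~\ref{L:rad}, a small change
of $\mathsf{p}$ in $C^{k_0}$ produces such a change. The same bound shows that the
condition $\sup\Rad>0$ is open.

\smallskip\noindent\textbf{Proof of density}: It suffices to find a profile
$\mathsf{p}'$ whose radiation field is nonzero at some point with $u<-M$. The radiation
field of $\mathsf{p}$ vanishes there, so for one choice of sign,
$\mathsf{p}\pm z\mathsf{p}'$ has $\sup\Rad>0$ for every $z>0$.

Fix nonzero $\psi\in C_c^\infty((-2,-1))$ and $\zeta\in C_c^\infty(\mathbb{S})$. The
vectors $n_1:=\omega\times\beta$ and $n_2:=\beta\times n_1$ are orthogonal to $\Bo$, and
they satisfy $\omega\cdot n_1=0$ and $\omega\cdot n_2=|n_1|^2$. For large $t$, define
\[
\mathcal{A}:=r^{-1}\psi'(u)\,\zeta n_1
+r^{-1}\psi(u)\,\frac{\nabla\cdot(\zeta n_1)}{|n_1|^2}\,n_2,\qquad
f'=(e',b'):=(-\partial_t\mathcal{A},\ \nabla\times\mathcal{A}).
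\]
Each term of $\mathcal{A}$ is $r^{-1}$ times a function of $u$ times a smooth function
of $(1/r,\omega)$. Hence $(\partial_t^2-\Delta)\mathcal{A}=O(r^{-3})$. The terms of
$\nabla\cdot\mathcal{A}$ that contain $\psi'$ cancel, so
$\nabla(\nabla\cdot\mathcal{A})=O(r^{-3})$. Thus $f'$ satisfies the first two equations
of \eqref{E:FFE} and $e'\cdot\Bo=0$, and its current is $O(r^{-3})$, with $L^2$ norm
$O(t^{-2})$. Moreover, $r\beta\cdot b'\to\psi''\zeta s^2$ as $r\to\infty$.

For large $t_1\geq M$, let $\dot f$ solve the linearized equations on
$\{t\geq t_1,\ u<-1\}$, with $\dot f=f'$ at $t=t_1$. There $\Bo$ is curl-free, so the
current of $\dot f$ is parallel to $\Bo$ and orthogonal to $\dot e-e'$. The ordinary
Maxwell energy identity gives
\[
\|\dot f-f'\|_{L^2(\{r>t+1\})}\lesssim\int_{t_1}^\infty t'^{-2}\,dt'=t_1^{-1}
\qquad\text{for all }t\geq t_1 .
\]
Letting $t\to\infty$, we see that $\lim r\beta\cdot\dot b$ lies within $O(t_1^{-1})$ of
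$\psi''\zeta s^2$ in $L^2((-2,-1)\times\operatorname{supp}\zeta)$. For large $t_1$ it is
therefore not identically zero. Now translate time by $t_1$. The profile
$\mathsf{p}':=(e'\times\Bo/|\Bo|^2,\ b')|_{t=t_1}$ has a radiation field that is nonzero
at some $u<-1-t_1<-M$. This completes the proof.
\end{proof}

\end{document}
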